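\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Div}{\operatorname{div}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remarks}[Theorem]{Remarks}

\begin{document}
\title{A short proof of the particle approximation\\ for the relativistic Vlasov-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lazarovici showed that the three-dimensional relativistic Vlasov-Maxwell system is the mean field limit of $N$ rigid charges whose radius shrinks no faster than $N^{-\gamma}$, $\gamma<\frac1{12}$. We give a short proof of this theorem, including its quantitative statements on particles and fields. The proof rests on one integration by parts along the light cone and one variance computation.
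\end{abstract}

\section{Introduction}

This note concerns the derivation, from particle dynamics, of the relativistic Vlasov-Maxwell system
\begin{equation}\label{VM}
\begin{split}
&\partial_t f+v(\xi)\cdot\nabla_x f+(E+v(\xi)\times B)\cdot\nabla_\xi f=0,\\
&\partial_t E-\nabla\times B=-j,\qquad \nabla\cdot E=\rho,\\
&\partial_t B+\nabla\times E=0,\qquad\ \ \,\nabla\cdot B=0.
\end{split}
\end{equation}
The unknowns are a phase space density $f(t,x,\xi)\ge0$, with $x,\xi\in\R^3$, and the electromagnetic field $F=(E,B)$. The velocity is $v(\xi)=\xi/\sqrt{1+|\xi|^2}$, and the sources are
\[
(\rho,j)=(\rho,j)[f]:=\int(1,v(\xi))\,f\dd\xi .
\]

For instantaneous singular forces, mean field limits with an $N$-dependent cut-off were proved by Hauray and Jabin \cite{HJ} and by Boers and Pickl \cite{BP}. The Coulomb case is treated in \cite{LazVP,LP}. For particles coupled to a field, Elskens, Kiessling and Ricci \cite{EKR} considered a scalar model, and Golse \cite{Golse} derived a mollified version of \eqref{VM} from charges of fixed size. Lazarovici \cite{Laz} obtained \eqref{VM} itself, from charges of radius $r_N\ge N^{-\gamma}$ with $\gamma<\frac1{12}$. A related limit, in which the speed of light also tends to infinity, is studied in \cite{CLPY}.

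Our aim is a simpler proof of the theorem of \cite{Laz}. The original argument splits each field into four Li\'enard-Wiechert terms and compares trajectories at different retarded times. It applies a law of large numbers to each term on a lattice, controls the microscopic density through Wasserstein distances, and follows the expectation of a truncated stochastic process. None of these steps is needed below. We interpolate linearly between the true trajectories and the mean field trajectories and differentiate the field along this interpolation. The result is the gradient of a field generated by \emph{weighted} charges, which one deterministic lemma estimates. The same lemma, with another weight, gives the bounds on the regularized equation that \cite{Laz} infers by inspecting the regularity theory of \eqref{VM}. The fluctuations are measured by a single random number.

Several ideas are borrowed. The comparison with mean field trajectories in the maximum norm, and the different weights for positions and velocities that turn a logarithm into its square root, come from \cite{BP,LP,Laz}. The use of this comparison to bound the microscopic density follows \cite{HJ,LazVP,Laz}. Our integration by parts is a Lagrangian form of the splitting of derivatives due to Glassey and Strauss \cite{GS}. Compare the division lemma of Bouchut, Golse and Pallard \cite{BGP} and the change of variables in \cite{Pallard}.

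\subsection{Structure of the paper}
\begin{enumerate}[]
\item Sections \ref{S:field}--\ref{S:exist} fix a formula for the field, introduce the two approximate dynamics, and quote the existence theory for \eqref{VM}.
\item Section \ref{S:results} states the theorem, and Section \ref{S:strategy} sets up the proof.
\item Section \ref{S:cone} contains the light cone estimate. Section \ref{S:global} applies it to the regularized equation.
\item Section \ref{S:LLN} treats the fluctuations.
\item Section \ref{S:Gronwall} completes the proof, and Section \ref{S:remarks} records some by-products.
\end{enumerate}

\section{Field representation}\label{S:field}

Consider Maxwell's equations with smooth sources $g=(\rho,j)$ satisfying $\partial_t\rho+\nabla\cdot j=0$, and with compatible initial fields $F_{in}=(E_{in},B_{in})$. Then $\square E=-\nabla\rho-\partial_tj$ and $\square B=\nabla\times j$. Hence
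\begin{equation}\label{rep}
F=F_{free}+\cF[g].
\end{equation}
Here $F_{free}$ solves the homogeneous wave equation with initial value $F_{in}$ and initial time derivative $(\nabla\times B_{in},-\nabla\times E_{in})$, and
\[
\cF[g]=(-\nabla\square^{-1}\rho-\partial_t\square^{-1}j,\ \nabla\times\square^{-1}j),
\]
where $\square^{-1}$ is taken with zero initial data. With $\tau:=t-s$, Kirchhoff's formula gives
\begin{equation}\label{defF}
\cF[g](t,x)=\frac1{4\pi}\int_0^t\!\!\int_{S^2}\bigl(-j+\tau(\omega\cdot\nabla)j-\tau\nabla\rho,\ \tau\nabla\times j\bigr)(s,x-\tau\omega)\dd\omega\dd s
\end{equation}
and
\begin{equation}\label{free}
\|F_{free}(t)\|_{W^{k,\infty}}\le C_k(1+t)\|F_{in}\|_{W^{k+1,\infty}} .
\end{equation}
We use \eqref{defF} to define $\cF[g]$ for all $\R^4$-valued $g$, whether or not they conserve charge. The operator $\cF$ is linear and commutes with spatial derivatives.

\section{Microscopic theory}\label{S:micro}

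Fix a radial form factor $\chi\in C_c^\infty(\R^3)$, supported in the unit ball, with $\int\chi=1$. Fix also radii $r_N\in(0,1]$ with $r_N\to0$. We write
\[
r=r_N,\qquad \chi_r=r^{-3}\chi(\cdot/r),\qquad \tilde F=\chi_r*F .
\]
In the Abraham model, $N$ charges $(x_i,\xi_i)$ move according to
\begin{equation}\label{motion}
\dot x=v(\xi),\qquad \dot\xi=\tilde E(t,x)+v(\xi)\times\tilde B(t,x),
\end{equation}
while $F$ solves Maxwell's equations with the sources
\[
\chi_r*(\rho,j)[\mu^N_t],\qquad \mu^N_t:=\frac1N\sum_{i=1}^N\delta_{(x_i(t),\xi_i(t))}.
\]
We denote this field by $F^\mu$. For global well-posedness see \cite{KS,BDD}.

\subsection{The regularized Vlasov-Maxwell system}

Replacing $\mu^N_t$ by a density gives the regularized system. Its solution $(f^N,F^N)$ consists of a density $f^N_t$ transported by the flow of \eqref{motion}, and a field that solves Maxwell's equations with the sources $\chi_r*(\rho,j)[f^N_t]$. This system is globally well-posed too \cite{Rein,Golse}. The flow of \eqref{motion} preserves phase space volume.

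\section{Existence of solutions}\label{S:exist}

We call $(f_0,F_{in})$ \emph{admissible} if $f_0\in C^1_c(\R^6)$ is a probability density, $F_{in}\in C^2_b\cap L^2$, and
\[
\nabla\cdot E_{in}=\rho[f_0],\qquad \nabla\cdot B_{in}=0.
\]
We need one result about the limiting equation. It is due to Glassey and Strauss \cite{GS} and to Sospedra-Alfonso and Illner \cite{SI}. The formulation for this class of data is that of \cite[Theorems 1.1 and 1.3(g)]{Kunze}.

\begin{Theorem}\label{T:exist}
For admissible data, \eqref{VM} has a unique maximal $C^1$ solution $(f,F)$ on an interval $[0,T^*)$, $T^*>0$. The density $f$ has compact support on compact time intervals. If $\sup_{t<T^*}\|\rho[f_t]\|_\infty<\infty$, then $T^*=\infty$.
\end{Theorem}

For $T<T^*$, both $F$ and $\nabla F$ are bounded on $[0,T]\times\R^3$. Indeed, $F=F_{free}$ outside a large ball, and \eqref{free} applies there.

\section{Statement of the results}\label{S:results}

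\begin{Definition}\label{D:data}
Let $(f_0,F_{in})$ be admissible and let $G(x)=1/(4\pi|x|)$.
\begin{enumerate}[1)]
\item The regularized system starts from $f_0$ and $F^N_{in}=\chi_r*F_{in}$.
\item The particles start from a random configuration $Z\in\R^{6N}$ with law $f_0^{\otimes N}$. Their initial field is
\[
E^\mu_{in}=E^N_{in}-\nabla G*\chi_r*\bigl(\rho[\mu^N_0]-\rho[f_0]\bigr),\qquad B^\mu_{in}=B^N_{in}.
\]
\end{enumerate}
Probabilities and expectations refer to the law of $Z$.
\end{Definition}

We write $W_p$ for the Wasserstein distance of order $p$ on $\R^6$.

\begin{Theorem}\label{T:main}
Take initial data as in Definition \ref{D:data}. Let $\gamma<\frac1{12}$ and $r_N\ge N^{-\gamma}$, and assume that
\begin{equation}\label{hyp}
\|\rho[f^N_t]\|_\infty\le C_0\qquad\text{for all }N\text{ and }0\le t\le T.
\end{equation}
Then the classical solution $(f,F)$ of \eqref{VM} exists on $[0,T]$, and there are constants $L,C_1$ such that the following holds.
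\begin{enumerate}[a)]
\item For all $p\in[1,\infty)$, $\epsilon>0$ and $t\in[0,T]$,
\[
\lim_{N\to\infty}\PP\bigl[W_p(\mu^N_t,f_t)\ge\epsilon\bigr]=0 .
\]
\item Let $p\ge1$, $\alpha<\min\{\frac16,\frac1{2p}\}$ and $\gamma<\delta<\frac14$. For $t\in[0,T]$ and $N\ge4$,
\[
\PP\Bigl[\sup_{s\le t}W_p(\mu^N_s,f^N_s)\ge N^{-\delta}+e^{tL}N^{-\alpha}\Bigr]\le N^{-\frac14+\delta}+a(N,p,\alpha),
\]
where
\[
a(N,p,\alpha)=c'\cdot\begin{cases}\exp(-cN^{1-2p\alpha})&\text{if }p>3,\\
\exp\bigl(-cN^{1-6\alpha}/\log^2(2+N^{3\alpha})\bigr)&\text{if }p=3,\\
\exp(-cN^{1-6\alpha})&\text{if }p<3.\end{cases}
\]
\item For $\gamma<\delta<\frac14$ and $N\ge4$,
\[
\PP\Bigl[\sup_{t\le T}\|F^N(t)-F^\mu(t)\|_{L^\infty(\R^3)}\ge C_1\sqrt{\log N}\,N^{-\delta}\Bigr]\le N^{-\frac14+\delta}.
\]
\end{enumerate}
For the given $\chi$ and $\gamma$, the constants $L,C_1$ depend only on $T$ and the initial data. The constants $c,c'>0$ depend only on $p,\alpha$ and $f_0$.
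\end{Theorem}

\begin{Remarks}\mbox{}
\begin{enumerate}[1)]
\item This contains the main theorem of \cite{Laz}. There, the term $N^{-1/4+\delta}$ carries an extra factor $e^{tC\sqrt{\log N}}$, and c) is stated at a fixed time on a compact set.
\item In \cite{Laz} the initial fields belong to $C^2_c$. By Gauss's law, a unit charge cannot have a compactly supported electric field. We therefore work in the larger class $C_b^2\cap L^2$.
\end{enumerate}
\end{Remarks}

\section{Strategy of proof}\label{S:strategy}

We write $\lesssim$ for inequalities up to a constant that depends on $T$, $\chi$ and the initial data, but not on $N$, $r$ or $Z$. We put
\[
\ell:=1+\log(1/r),
\]
and we assume that all particles start in $\supp f_0$, which holds almost surely.

Let $(y_i,\eta_i)$ solve \eqref{motion} in the field $F^N$, with the same initial values as $(x_i,\xi_i)$. At time $t$, these \emph{tracer particles} are independent with law $f^N_t$. Let $\bar\mu_t$ be their empirical measure. Let $\bar F$ solve Maxwell's equations with sources $\chi_r*(\rho,j)[\bar\mu_t]$ and initial value $F^\mu_{in}$. We shall bound
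\[
J:=\sup_{t\le T}\Bigl(\max_i|(x_i,\xi_i)(t)-(y_i,\eta_i)(t)|+\|F^\mu(t)-F^N(t)\|_\infty\Bigr).
\]
The difference $\bar F-F^N$ is an average of independent centered terms. The difference $F^\mu-\bar F$ will be estimated deterministically.

Two elementary facts are used throughout. First, the sources have $W^{k+1,\infty}$ norm at most $C_kr^{-4-k}$. So do the initial fields, since $\|\nabla G*h\|_\infty\le\|h\|_1+\|h\|_\infty$. Thus \eqref{rep}--\eqref{free} give the crude bound
\begin{equation}\label{crude}
\|F^N(t)\|_{W^{k,\infty}}+\|F^\mu(t)\|_{W^{k,\infty}}\le C_kr^{-4-k},\qquad t\le T .
\end{equation}
By Maxwell's equations, both fields are then continuous in time in these norms. Second, a bound on the field controls the trajectories.

\begin{Lemma}\label{L:kin}
Let $F'$ be $F^N$ or $F^\mu$, and let $j'$ be the current that generates it. Suppose that $\|F'(s)\|_\infty\le M$ for $s\le t$, where $t\le T$. There is a constant $A$, depending only on $M,T,\chi,f_0$, such that every solution $(X,\xi)$ of \eqref{motion} in the field $F'$ starting in $\supp f_0$ satisfies, on $[0,t]$,
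\[
|\xi|+|\dot\xi|+|\ddot X|\le A,\qquad|\dot X|\le1-\tfrac1A,\qquad|\dddot X|\le A\bigl(1+\|\nabla\tilde F'\|_\infty+\|j'\|_\infty\bigr).
\]
\end{Lemma}

\begin{proof}
We have $|\dot\xi|\le2\|\chi\|_1M$. This bounds $\xi$ and keeps $|\dot X|$ away from $1$. Moreover,
\begin{equation}\label{acc}
\ddot X=\mathcal A\bigl(\dot X,\tilde F'(s,X)\bigr),\qquad \mathcal A(V,E,B):=\sqrt{1-|V|^2}\,\bigl(E+V\times B-(V\cdot E)V\bigr),
\end{equation}
and $\mathcal A$ is smooth for $|V|<1$. Differentiate \eqref{acc} and express $\partial_t\tilde F'$ through Maxwell's equations.
\end{proof}

\section{A light cone estimate}\label{S:cone}

\begin{Definition}
Let $(\Omega,m)$ be a probability space and $t\le T$. A measurable family of $C^3$ curves $X(\cdot,z):[0,t]\to\R^3$, $z\in\Omega$, is \emph{$A$-regular} if, for all $s$, $z$ and $y\in\R^3$,
\[
|\dot X(s,z)|\le1-\tfrac1A,\qquad|\ddot X(s,z)|\le A,\qquad m\{z:|X(s,z)-y|\le r\}\le Ar^3 .
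\]
Given a weight $w(s,z)\in\R^4$ of class $C^2$ in $s$, we define the source
\[
g_w(s,y):=\int_\Omega w(s,z)\,\chi_r(y-X(s,z))\dd m(z).
\]
We write $\|w(s)\|=\sup_z|w(s,z)|$ and $\|w\|_t=\sup_{s\le t}\|w(s)\|$.
\end{Definition}

\begin{Lemma}\label{L:cone}
For an $A$-regular family, with constants depending only on $A,T,\chi$,
\begin{align}
\|\cF[g_w](t)\|_\infty&\lesssim\|w\|_t+\int_0^t\|\dot w\|\dd s,\label{cone1}\\
\|\nabla\cF[g_w](t)\|_\infty&\lesssim I+\ell\|w\|_t+\|\dot w\|_t+\int_0^t\bigl(\|\ddot w\|+\|\dddot X\|\,\|w\|\bigr)\dd s,\label{cone2}
\end{align}
where $I$ depends only on the initial values:
\[
I:=\sup_{\omega\in S^2,\ y\in\R^3}\Bigl|\int_\Omega\frac{w(0,z)\otimes\nabla\chi_r(y-X(0,z))}{1-\omega\cdot\dot X(0,z)}\dd m(z)\Bigr| .
\]
\end{Lemma}

\begin{proof}
Write $V=\dot X$ and $\tau=t-s$. Regularity gives
\begin{equation}\label{count}
\int_\Omega|\partial^\beta\chi_r(y-X(s,z))|\dd m(z)\lesssim r^{-|\beta|}\qquad\text{for all }s,y\text{ and }|\beta|\le2 .
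\end{equation}
By \eqref{defF}, each component to be estimated is a finite sum of terms
\[
\int_\Omega\int_0^t\!\!\int_{S^2}b\;(\partial^\beta\chi_r)(x-\tau\omega-X)\dd\omega\dd s\dd m,\qquad b=\tau^q\varphi(\omega)\,w_\nu(s,z).
\]
Here $q\in\{0,1\}$, $\varphi$ is a polynomial, and $w_\nu$ is a component of $w$. We have $|\beta|=q$ in \eqref{cone1} and $|\beta|=q+1$ in \eqref{cone2}. By \eqref{count}, the region $\tau\le r$ contributes $\lesssim r^{q+1-|\beta|}\|w\|_t\le\|w\|_t$. It remains to treat $0\le s\le t-r$, if $t>r$. There we move all derivatives off $\chi_r$.

Fix $z$. For a smooth function $h$, put $\phi(s,\omega)=h(x-\tau\omega-X(s))$, and let $\Pi_\omega$ be the orthogonal projection onto $\omega^\perp$. Then
\[
\partial_s\phi=(\omega-V)\cdot\nabla h,\qquad\nabla_\omega\phi=-\tau\,\Pi_\omega\nabla h .
\]
Since $|V|<1$, these relations can be solved for $\nabla h$:
\[
\partial_kh=P_k\,\partial_s\phi-\tau^{-1}Q_k\cdot\nabla_\omega\phi,\qquad P_k:=\frac{\omega_k}{1-\omega\cdot V},\quad Q_k:=\Pi_\omega(e_k+P_kV).
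\]
Integration by parts in $s$ and on the sphere yields, for any $C^1$ amplitude $b(s,\omega)$,
\begin{equation}\label{ibp}
\int_0^{t-r}\!\!\!\int_{S^2}b\,\partial_kh\dd\omega\dd s=\Bigl[\int_{S^2}P_kb\,h\dd\omega\Bigr]_{s=0}^{s=t-r}+\int_0^{t-r}\!\!\!\int_{S^2}(\cL_kb)\,h\dd\omega\dd s,
\end{equation}
where $h$ and $\partial_kh$ are evaluated at $x-\tau\omega-X(s)$, and
\[
\cL_kb:=-\partial_s(P_kb)+\tau^{-1}\Div_\omega(Q_kb).
\]
The coefficients $P_k,Q_k$ are smooth functions of $(\omega,V)$ on the compact set $S^2\times\{|V|\le1-1/A\}$. For our amplitude $b$, the product rule and the bounds $|\dot V|\le A$, $\tau\le T$ therefore give
\begin{align*}
|\cL_kb|&\lesssim\tau^{q-1}|w|+|\dot w|,\\
|\cL_l\cL_kb|&\lesssim\tau^{-1}|w|+|\dot w|+|\ddot w|+|\ddot V||w|\qquad\text{if }q=1 .
\end{align*}
We now integrate over $z$, using \eqref{count} for each fixed $(s,\omega)$. Note that $\int_0^{t-r}\tau^{-1}\dd s\lesssim\ell$.

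If $\beta=0$, the term is $\lesssim\|w\|_t$.

If $|\beta|=1$, apply \eqref{ibp} once. The boundary terms are $\lesssim\|w\|_t$, and the remaining integral is $\lesssim\int_0^{t-r}(\tau^{q-1}\|w\|+\|\dot w\|)\dd s$. For $q=1$ this completes the proof of \eqref{cone1}. For $q=0$ it is $\lesssim\ell\|w\|_t+\|\dot w\|_t$.

If $|\beta|=2$, then $q=1$ and we apply \eqref{ibp} twice. The first pair of boundary terms still contains one derivative of $\chi_r$. At $s=t-r$ we have $\tau=r$, so this term is $\lesssim r\cdot r^{-1}\|w\|_t$. At $s=0$ it is $\lesssim I$. The second pair of boundary terms has amplitude $P_l\cL_kb$ and is $\lesssim\|w\|_t+\|\dot w\|_t$. The last integral has amplitude $\cL_l\cL_kb$ and is bounded by the right-hand side of \eqref{cone2}.
\end{proof}

\section{Global estimates for the mean field}\label{S:global}

\begin{Proposition}\label{P:mf}
Let $T<T^*$. On $[0,T]$, uniformly in $r\in(0,1]$, the supports of $f^N$ are bounded and
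\begin{gather*}
\|F^N\|_\infty+\|\rho[f^N]\|_\infty\lesssim1,\qquad\|\nabla F^N\|_\infty\lesssim\ell,\\
\|f^N-f\|_2+\|F^N-\chi_r*F\|_2\lesssim r .
\end{gather*}
\end{Proposition}

\begin{proof}
In the first two steps we assume that $\|F^N\|_\infty\le M$ on some interval $[0,t_1]\subset[0,T]$. We work on this interval and let the constants depend on $M$, but not on $t_1$.

\emph{Step 1: the gradient.} By Lemma \ref{L:kin}, the support of $f^N$ is bounded. Since $f^N\le\|f_0\|_\infty$, so is $\rho[f^N]$. Hence the characteristics, labeled by $z\in\supp f_0$ with $m=f_0\dd z$, form a regular family, and $|\dddot X|\lesssim1+\|\nabla F^N\|_\infty$. The source of $F^N$ is $g_w$ with $w=(1,\dot X)$. Moving the derivative in $I$ from $\chi_r$ to $f_0\in C^1_c$ shows that $I\lesssim1$. Now \eqref{rep}, \eqref{free} and \eqref{cone2} give
\[
\|\nabla F^N(t)\|_\infty\lesssim\ell+\int_0^t\|\nabla F^N(s)\|_\infty\dd s .
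\]
By Gronwall's inequality, $\|\nabla F^N\|_\infty\lesssim\ell$.

\emph{Step 2: the usual $L^2$ estimate.} Let $h=f^N-f$ and $D=F^N-\chi_r*F$. The field $D$ solves Maxwell's equations with zero initial data and sources $\chi_r*(\rho,j)[h]$, so it has compact support. The energy identity and the bound on the momenta give $\|D(t)\|_2\lesssim\int_0^t\|h\|_2\dd s$.

Next, $h$ solves the Vlasov equation with field $\tilde F^N$, zero initial value, and right-hand side
\[
\bigl(E-\tilde E^N+v\times(B-\tilde B^N)\bigr)\cdot\nabla_\xi f .
\]
Here $\nabla_\xi f$ is bounded with compact support. Since $F$ is Lipschitz,
\begin{equation}\label{consist}
|\tilde F^N-F|\le|\chi_r*D|+|\chi_r*\chi_r*F-F|\lesssim|\chi_r*D|+r .
\end{equation}
The flow preserves volume, so $\|h(t)\|_2\lesssim\int_0^t(\|D\|_2+r)\dd s$. Gronwall's inequality gives $\|h\|_2+\|D\|_2\lesssim r$.

\emph{Step 3: the choice of $M$.} On the ball of radius $|D(x)|/(2\|\nabla D\|_\infty)$ around any point $x$, we have $|D|\ge|D(x)|/2$. Therefore
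\[
\|D\|_\infty\lesssim\|D\|_2^{2/5}\|\nabla D\|_\infty^{3/5}\le C(M)\,r^{2/5}\ell^{3/5}.
\]
Take $M=1+\|\chi\|_1\sup_{t\le T}\|F(t)\|_\infty$, and choose $r_0>0$ so that the right-hand side is at most $\frac12$ for $r\le r_0$. For such $r$, the bound $\|F^N\|_\infty\le M$ on $[0,t_1]$ improves to $\|F^N\|_\infty\le M-\frac12$. As $\|F^N(0)\|_\infty\le M-1$, it holds on all of $[0,T]$ by continuity. For $r>r_0$, \eqref{crude} provides a bound $M\lesssim r_0^{-4}$. In both cases Steps 1 and 2 apply with $t_1=T$.
\end{proof}

\begin{Corollary}\label{C:T}
Assumption \eqref{hyp} holds for some $C_0$ if and only if $T<T^*$.
\end{Corollary}

\begin{proof}
If $T<T^*$, then \eqref{hyp} is part of the proposition. Conversely, assume \eqref{hyp} and $T^*\le T$. For each $t<T^*$, the proposition on $[0,t]$ shows that $\rho[f^N_t]\to\rho[f_t]$ in $L^2$. Thus $\|\rho[f_t]\|_\infty\le C_0$ for all $t<T^*$, which contradicts Theorem \ref{T:exist}.
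\end{proof}

From now on we assume $T<T^*$.

\section{Law of large numbers}\label{S:LLN}

\begin{Lemma}\label{L:LLN}
There is a random variable $\varepsilon\ge0$ with $\EE\varepsilon\lesssim N^{-1/2}r^{-3}$ such that, for all $t\le T$ and $y\in\R^3$,
\[
\|\bar F(t)-F^N(t)\|_\infty\le\varepsilon,\qquad\frac1N\#\{i:|y_i(t)-y|\le2r\}\lesssim r^3\Bigl(1+\frac\varepsilon r\Bigr).
\]
\end{Lemma}

\begin{proof}
Let $\zeta=(\zeta_0,\zeta')$ be the spatial Fourier transform of $(\rho,j)[\bar\mu_s]-(\rho,j)[f^N_s]$. For each $(s,k)$, this is the centered average of the independent vectors $(1,\dot y_i(s))e^{-ik\cdot y_i(s)}$. Hence $\EE|\zeta(s,k)|^2\le2/N$, and
\[
\sigma(k):=\frac{|\zeta_0(0,k)|}{|k|}+\int_0^T|\zeta'(s,k)|\dd s\qquad\text{satisfies}\qquad\EE\sigma(k)\lesssim N^{-1/2}\bigl(1+|k|^{-1}\bigr).
\]
The free Maxwell evolution is unitary at each frequency. Duhamel's formula and Definition \ref{D:data} give the first of the following bounds, and the continuity equation $\partial_s\zeta_0=-ik\cdot\zeta'$ gives the second:
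\[
|(\bar F-F^N)^\wedge(t,k)|\le|\hat\chi(rk)|\,\sigma(k),\qquad|\zeta_0(t,k)|\le|k|\,\sigma(k).
\]
Fix a nonnegative $\psi\in C_c^\infty(\R^3)$ with $\psi=1$ on $\{|x|\le2\}$, and put $\psi_r=r^{-3}\psi(\cdot/r)$. Define
\[
\varepsilon:=\int_{\R^3}\bigl(|\hat\chi(rk)|+r|k|\,|\hat\psi(rk)|\bigr)\,\sigma(k)\dd k .
\]
By scaling, $\EE\varepsilon\lesssim N^{-1/2}r^{-3}$. Fourier inversion gives $\|\bar F-F^N\|_\infty\le\varepsilon$ and
\[
\|\psi_r*(\rho[\bar\mu_t]-\rho[f^N_t])\|_\infty\le\varepsilon/r .
\]
The fraction of tracer particles within distance $2r$ of $y$ is at most $r^3(\psi_r*\rho[\bar\mu_t])(y)$, and $\|\psi_r*\rho[f^N_t]\|_\infty\lesssim1$ by Proposition \ref{P:mf}.
\end{proof}

To express the result in Wasserstein distance we use, as in \cite{Laz}, the concentration inequality of Fournier and Guillin. The following is the compactly supported case of \cite[Theorem 2]{FG}, after rescaling.

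\begin{Theorem}\label{T:FG}
Let $p\ge1$. Let $\nu$ be a probability measure on $\R^6$ supported in a ball of radius $R$, and let $\nu_N$ be the empirical measure of $N$ independent samples. For all $u>0$,
\[
\PP\bigl[W_p(\nu_N,\nu)>Ru\bigr]\le c_p'\,e^{-c_pN\kappa_p(u)},\qquad\kappa_p(u)=\begin{cases}u^{2p}&\text{if }p>3,\\u^6/\log^2(2+u^{-3})&\text{if }p=3,\\u^6&\text{if }p<3,\end{cases}
\]
where $c_p,c_p'>0$ depend only on $p$.
\end{Theorem}

\section{A Gronwall argument}\label{S:Gronwall}

\subsection{Deterministic stability}

\begin{Proposition}\label{P:stab}
There is a constant $C_*>0$, depending only on $T$, $\chi$ and the initial data, such that with $\Gamma:=e^{C_*\sqrt\ell}$,
\[
\Gamma\varepsilon<r\quad\Longrightarrow\quad J\le\Gamma\varepsilon .
\]
\end{Proposition}

\begin{proof}
Put $\Delta_i=x_i-y_i$ and $d(t)=\|F^\mu(t)-F^N(t)\|_\infty$. We use Section \ref{S:cone} with $m$ the uniform measure on $\{1,\dots,N\}$. Initially $\Delta=\dot\Delta=0$ and $d\le\varepsilon<r$. Let $[0,t_1]$ be the largest subinterval of $[0,T]$ on which
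\begin{equation}\label{boot}
\|\Delta\|\le r\qquad\text{and}\qquad d\le r .
\end{equation}
We work on this interval.

\emph{The interpolated family.} For $\theta\in[0,1]$ let $X^\theta_i=y_i+\theta\Delta_i$. If $|X^\theta_i-y|\le r$, then $|y_i-y|\le2r$. By Lemma \ref{L:LLN}, the fraction of such $i$ is $\lesssim r^3$. For $\theta=1$ this shows that the microscopic current is $\lesssim1$. Moreover, \eqref{boot} and Proposition \ref{P:mf} give
\[
\|F^\mu\|_\infty\lesssim1,\qquad\|\nabla\tilde F^\mu\|_\infty\le\|\nabla\tilde F^N\|_\infty+\|\nabla\chi_r\|_1\,d\lesssim\ell .
\]
Apply Lemma \ref{L:kin} to the $x_i$ and the $y_i$ and take convex combinations. It follows that $X^\theta$ is $A$-regular with $A\lesssim1$, and that $\|\dddot X^\theta\|\lesssim\ell$.

\emph{The field.} Let $g^\theta=\frac1N\sum_i(1,\dot X_i^\theta)\,\chi_r(\cdot-X_i^\theta)$. The fields $F^\mu$ and $\bar F$ have the same initial value, so \eqref{rep} gives $F^\mu-\bar F=\cF[g^1]-\cF[g^0]$. Differentiating in $\theta$, we obtain
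\[
F^\mu-\bar F=\int_0^1\Bigl(\cF[g_{w^0}]-\sum_{k=1}^3\partial_k\cF[g_{w^k}]\Bigr)\dd\theta,
\]
where the sources are formed with the family $X^\theta$ and the weights
\[
w^0=(0,\dot\Delta),\qquad w^k=(e_k\cdot\Delta)\,(1,\dot X^\theta).
\]
Define $U$ by $U''=\|\ddot\Delta\|$ and $U(0)=U'(0)=0$. Then $U$ and $U'$ are nondecreasing, $\|\Delta\|_t\le U(t)$ and $\|\dot\Delta\|_t\le U'(t)$. For $k=1,2,3$ we have $w^k(0)=0$, hence $I=0$, and
\[
\|w^k\|\lesssim U,\qquad\|\dot w^k\|\lesssim U+U',\qquad\|\ddot w^k\|\lesssim\ell U+U'+U'' .
\]
Now use \eqref{cone1} for $w^0$ and \eqref{cone2} for $w^k$. The second derivative $U''$ enters only under a time integral, so $\|F^\mu-\bar F\|_\infty\lesssim\ell U+U'$. Together with Lemma \ref{L:LLN},
\begin{equation}\label{dbound}
d\lesssim\varepsilon+\ell U+U' .
\end{equation}

\emph{The particles.} Subtract the equations \eqref{acc} for $x_i$ and $y_i$. Since $|\tilde F^\mu(t,x_i)-\tilde F^N(t,y_i)|\lesssim d+\ell|\Delta_i|$, we find
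\[
U''\lesssim\|\dot\Delta\|+\ell\|\Delta\|+d\lesssim\varepsilon+\ell U+U' .
\]
Thus $H:=\varepsilon+\ell U+\sqrt\ell\,U'$ satisfies $H'\lesssim\sqrt\ell\,H$, and so $H(t)\le\varepsilon e^{C\sqrt\ell\,t}$. The speeds stay away from $1$, which implies $|\xi_i-\eta_i|\lesssim|\dot\Delta_i|$. With \eqref{dbound} we conclude that, for $C_*$ large enough,
\[
\max_i|(x_i,\xi_i)-(y_i,\eta_i)|+d\le CH\le\Gamma\varepsilon<r\qquad\text{on }[0,t_1].
\]
Both inequalities in \eqref{boot} are therefore strict at $t_1$. By continuity, $t_1=T$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

By Corollary \ref{C:T}, $T<T^*$. Proposition \ref{P:stab}, Markov's inequality and Lemma \ref{L:LLN} give
\begin{equation}\label{key}
\PP[J\ge\lambda]\le\PP[\Gamma\varepsilon\ge\lambda]\lesssim\frac{e^{C_*\sqrt\ell}}{\lambda\,r^3\sqrt N}\qquad\text{for }0<\lambda\le r .
\end{equation}
Take $\lambda=N^{-\delta}\le r$. We have $\ell\le1+\log N$, and $r^{-3}N^{-1/2}\le N^{3\gamma-1/2}$ with $3\gamma-\frac12<-\frac14$. Hence there is an $N_0$, independent of $\delta$, such that
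\begin{equation}\label{key2}
\PP[J\ge N^{-\delta}]\le N^{-\frac14+\delta}\qquad\text{for }N\ge N_0 .
\end{equation}

\emph{Part c).} For $N\ge N_0$, this follows from \eqref{key2} with any $C_1\ge1$. For $4\le N<N_0$, the fields are bounded by a constant because of \eqref{crude}, so the event is empty if $C_1$ is large.

\emph{Part b).} We first compare $\mu^N$ with $\bar\mu$. Pairing each particle with its tracer shows that $W_p(\mu^N_s,\bar\mu_s)\le J$. For $N<N_0$, \eqref{crude} bounds all forces, so this pairing gives $W_p(\mu^N_s,\bar\mu_s)\le Cs\le L_1sN^{-\alpha}$, with $L_1=CN_0^{1/6}$. Thus for every $N$, outside an event of probability at most $N^{-1/4+\delta}$,
\begin{equation}\label{b1}
\sup_{s\le t}W_p(\mu^N_s,\bar\mu_s)<N^{-\delta}+L_1tN^{-\alpha}.
\end{equation}

Next we compare $\bar\mu$ with $f^N$. Let $\supp f_0$ lie in a ball of radius $R_0\ge1$. By Proposition \ref{P:mf}, the mean field characteristics have phase space speed at most $\Lambda\lesssim1$. Hence $s\mapsto\bar\mu_s$ and $s\mapsto f^N_s$ are $\Lambda$-Lipschitz in $W_p$, and for $s\le t$ they are supported in a ball of radius $R=R_0+\Lambda t$. Apply Theorem \ref{T:FG} with $u=N^{-\alpha}/R_0$ at the $n=\lceil N^\alpha\rceil$ times $t/n,2t/n,\dots,t$. We obtain
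\begin{equation}\label{b2}
\sup_{s\le t}W_p(\bar\mu_s,f^N_s)\le Ru+2\Lambda t/n\le(1+3\Lambda t)N^{-\alpha}
\end{equation}
outside an event of probability at most $n\,c_p'\exp(-c_pN\kappa_p(N^{-\alpha}/R_0))$. Up to a constant factor, the exponent is the one in $a(N,p,\alpha)$. It grows at least like a positive power of $N$, so the prefactor $n$ can be absorbed. The probability is therefore at most $a(N,p,\alpha)$, with $c,c'$ depending only on $p,\alpha,R_0$. Adding \eqref{b1} and \eqref{b2} proves b) with $L=L_1+3\Lambda$.

\emph{Part a).} By b) with a small $\alpha>0$, $W_p(\mu^N_t,f^N_t)\to0$ in probability. The densities $f^N_t$ and $f_t$ are supported in a fixed ball, so Proposition \ref{P:mf} gives
\[
W_p(f^N_t,f_t)^p\le C(p)\|f^N_t-f_t\|_1\le C'(p)\,r_N\to0 .
\]
The triangle inequality completes the proof. \qed

\section{Concluding remarks}\label{S:remarks}

The argument gives slightly more than Theorem \ref{T:main}. With $\lambda=r_N$, the right-hand side of \eqref{key} tends to zero whenever $r_N\ge N^{-\gamma}$ with $\gamma<\frac18$. Since \eqref{b2} places no restriction on $r_N$, part a) holds in this wider range.

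It also gives a rate for the removal of the regularization. Let $z^N(t)$ and $z(t)$ be the characteristics of $f^N$ and $f$ issued from the same point, and let $y^N(t)$ be the position of the former. By \eqref{consist},
\[
|\dot z^N-\dot z|\lesssim|z^N-z|+|\chi_r*D|(t,y^N)+r .
\]
Take the norm in $L^2(f_0)$, and use $\|\rho[f^N]\|_\infty\lesssim1$ and $\|D\|_2\lesssim r$. Gronwall's inequality then yields $W_2(f^N_t,f_t)\lesssim r_N$. An order $r_N^{1-\epsilon}$ was conjectured in \cite{Laz}.

Finally, Corollary \ref{C:T} shows that \eqref{hyp} asks only that the classical solution exist on $[0,T]$. The recent preprint \cite{OAI} asserts that $T^*=\infty$ for admissible data with $f_0\in C_c^\infty$ and $F_{in}\in C_b^\infty\cap L^2$. We have not used that result. Granting it, Theorem \ref{T:main} holds for such data on every bounded time interval, without assumption \eqref{hyp}.

\begin{thebibliography}{99}
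\bibitem{BDD} G.~Bauer, D.-A.~Deckert and D.~D\"urr. Maxwell-Lorentz dynamics of rigid charges. \emph{Comm. Partial Differential Equations} 38 (2013), 1519--1538.
\bibitem{BP} N.~Boers and P.~Pickl. On mean field limits for dynamical systems. \emph{J. Stat. Phys.} 164 (2016), 1--16.
\bibitem{BGP} F.~Bouchut, F.~Golse and C.~Pallard. Classical solutions and the Glassey-Strauss theorem for the 3D Vlasov-Maxwell system. \emph{Arch. Ration. Mech. Anal.} 170 (2003), 1--15.
\bibitem{CLPY} L.~Chen, X.~Li, P.~Pickl and Q.~Yin. Combined mean field limit and non-relativistic limit of Vlasov-Maxwell particle system to Vlasov-Poisson system. arXiv:1909.08718.
\bibitem{EKR} Y.~Elskens, M.~K.-H.~Kiessling and V.~Ricci. The Vlasov limit and its fluctuations for a system of particles which interact by means of a wave field. \emph{Comm. Math. Phys.} 285 (2009), 673--712.
\bibitem{FG} N.~Fournier and A.~Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015), 707--738.
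\bibitem{GS} R.~Glassey and W.~Strauss. Singularity formation in a collisionless plasma could occur only at high velocities. \emph{Arch. Ration. Mech. Anal.} 92 (1986), 59--90.
\bibitem{Golse} F.~Golse. The mean-field limit for a regularized Vlasov-Maxwell dynamics. \emph{Comm. Math. Phys.} 310 (2012), 789--816.
\bibitem{HJ} M.~Hauray and P.-E.~Jabin. Particle approximation of Vlasov equations with singular forces: propagation of chaos. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015), 891--940.
\bibitem{KS} A.~Komech and H.~Spohn. Long-time asymptotics for the coupled Maxwell-Lorentz equations. \emph{Comm. Partial Differential Equations} 25 (2000), 559--584.
\bibitem{Kunze} M.~Kunze. Yet another criterion for global existence in the 3D relativistic Vlasov-Maxwell system. \emph{J. Differential Equations} 259 (2015), 4413--4442. Theorem numbers refer to arXiv:1406.1517.
\bibitem{Laz} D.~Lazarovici. A particle approximation for the relativistic Vlasov-Maxwell dynamics. arXiv:1602.07251.
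\bibitem{LazVP} D.~Lazarovici. The Vlasov-Poisson dynamics as the mean field limit of extended charges. \emph{Comm. Math. Phys.} 347 (2016), 271--289.
\bibitem{LP} D.~Lazarovici and P.~Pickl. A mean field limit for the Vlasov-Poisson system. \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1201--1231.
\bibitem{OAI} OpenAI. Global classical solutions of the three-dimensional relativistic Vlasov--Maxwell system. Preprint, September 2026, github.com/openai/math.
\bibitem{Pallard} C.~Pallard. On the boundedness of the momentum support of solutions to the relativistic Vlasov-Maxwell system. \emph{Indiana Univ. Math. J.} 54 (2005), 1395--1409.
\bibitem{Rein} G.~Rein. Global weak solutions to the relativistic Vlasov-Maxwell system revisited. \emph{Commun. Math. Sci.} 2 (2004), 145--158.
\bibitem{SI} R.~Sospedra-Alfonso and R.~Illner. Classical solvability of the relativistic Vlasov-Maxwell system with bounded spatial density. \emph{Math. Methods Appl. Sci.} 33 (2010), 751--757.
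\end{thebibliography}
\end{document}
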